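# The genus of a random oriented chord diagram, to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linial and Nowik proved that a random oriented chord diagram with $n$ chords has expected genus $n/2-\Theta(\ln n)$. We give a complete asymptotic expansion of this expectation. It follows from an expansion to all orders of the joint law of the face degrees, valid both in total variation and pointwise. We deduce central and local limit theorems for the genus, and prove a conjecture of Mondal on the number of minimally self-intersecting filling curves.

## 1. Introduction

An *oriented chord diagram* of order $n$ is a partition of $2n$ given points on a circle into $n$ ordered pairs. There are $(2n)!/n!$ of them. Each encodes a generic closed curve with $n$ double points on a closed oriented surface of minimal genus $g$. The complement of the curve consists of $F$ discs, the *faces*, and
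$$g=\tfrac12(n+2-F).$$
The degree of a face is its number of corners. The degrees form a partition of $N:=4n$, the *face type*. We choose the diagram uniformly at random and put $g_n=\mathbb E g$.

### Previous results

Linial and Nowik [LN] proved that $\frac1{18}\ln n\le \mathbb EF\le 3\ln n+400$ for $n\ge50$, so that $g_n=n/2-\Theta(\ln n)$. I know of no later work that determines even the leading constant for this model.

Much more is known for two related models. For gluings of a single polygon, Chmutov and Pittel [CP1] derived a local limit theorem from the Harer–Zagier formula. They noted that no counterpart of that formula is known for oriented diagrams. For random 4-regular maps, that is, curve systems with any number of components, Gamburd [Ga] and Chmutov–Pittel [CP2] showed that the face permutation is nearly uniform on its coset of the alternating group. These results do not transfer to single curves. Having one component is an event of probability $\Theta(n^{-1/2})$, and it is not determined by the face permutation.

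Coquereaux and Zuber [CZ] tabulated single curves by genus for small $n$. Recently Mondal [Mo] counted one-face curve systems asymptotically. For single curves she conjectured an asymptotic formula [Mo, Conjecture D] and proved an upper bound that exceeds it by a factor of order $\sqrt g$.

### New results

Let $H_N=\sum_{i\le N}1/i$, and let $\gamma$ be Euler's constant.

**Theorem 1.** *We have*
$$g_n=\frac n2-\frac{\ln n}2+1-\ln 2-\frac\gamma2-\frac5{8n}+O(n^{-2}).$$
*More precisely, there are rational numbers $c_r,c'_r$, with $c_1=9/2$ and $c'_1=0$, such that for every fixed $R\ge1$,*
$$\mathbb EF=H_N+\sum_{r=1}^{R-1}\frac{c_r+(-1)^nc'_r}{N^r}+O(N^{-R}).$$

For a partition $\nu\vdash N$, let $\ell=\ell(\nu)$ be its number of parts, $m_i$ the number of parts equal to $i$, and $z_\nu=\prod_i i^{m_i}m_i!$. Call $\nu$ *admissible* if $\ell\equiv n\pmod 2$. Every face type is admissible.

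**Theorem 2.** *There are polynomials $Q_r\in\mathbb Q[m_1,\dots,m_{4r}]$, with $Q_0=1$ and*
$$Q_1=-7+6m_1+8m_2+3m_3+2m_4-m_1^2-2m_1m_2-2m_2^2,$$
*with the following property. Fix $R\ge1$, and for admissible $\nu$ define $E_R(\nu)$ by*
$$\mathbb P(\text{face type}=\nu)=\frac2{z_\nu}\Big(\sum_{r=0}^{R-1}\frac{Q_r(\nu)}{N^r}+E_R(\nu)\Big).$$
*Then:*

*(a) $\sum_{\nu\text{ admissible}}|E_R(\nu)|/z_\nu=O(N^{-R})$;*

*(b) $E_R(\nu)=O(\ell^{4R}N^{-R})$, uniformly for $\ell\le N^{1/2000}$.*

In particular, the face type is within total variation distance $O(1/n)$ of the cycle type of a uniform permutation in $S_N$ of sign $(-1)^n$.

**Corollary 3.** *The genus is asymptotically normal, with*
$$\operatorname{Var}g=\tfrac14\big(\ln(4n)+\gamma-\pi^2/6\big)+O(1/n).$$
*Let $c(N,\ell)$ be the number of permutations in $S_N$ with $\ell$ cycles. Uniformly for $1\le\ell\le N^{1/2000}$ with $\ell\equiv n\pmod 2$,*
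$$\mathbb P(F=\ell)=\frac{2c(N,\ell)}{N!}\big(1+O(\ell^4/N)\big).$$

**Corollary 4 (Mondal's conjecture).** *Let $\mathcal N_g^{(1)}$ be the number of mapping class group orbits of filling closed curves with $n=2g-1$ self-intersections on the closed oriented surface of genus $g$. Then*
$$\mathcal N^{(1)}_g=\frac{(2n)!}{8n^2\,n!}\Big(1-\frac7{4n}+O(n^{-2})\Big)\sim\frac{16^g(2g)!}{256\sqrt{2\pi}\,g^{7/2}}.$$

### Method

Following [DS, Ga, CP2], we expand the law of the face type in characters of $S_N$. The product formula for the coefficients used in those papers is unavailable here, and we replace it by two estimates.

Section 3 bounds the coefficients of partitions with a long first row. It uses a cancellation for edges traversed only once, in the spirit of the trace method for random regular graphs [Bo]. Section 4 provides the control of the remaining partitions. Its basis is that reversing three suitably placed chords has exactly the same effect on the face type as multiplying by a double transposition. Edge-by-edge exposure and the notion of a plug are taken from [LN]. The numerical exponents are not optimized.

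## 2. The permutation model

Throughout, $N$ is large and $(x)_k=x(x-1)\cdots(x-k+1)$.

Take $N$ *darts* (half-edges), divided into $n$ *vertices* of size four. Fix a perfect matching $\tau$ that pairs darts within each vertex. We regard matchings as involutions. A *configuration* is a pair $(\sigma,\alpha)$ such that:

- $\sigma$ is a permutation whose cycles are the vertices, and $\sigma^2=\tau$;
- $\alpha$ is a perfect matching for which the graph $\alpha\cup\tau$ is a single cycle.

This is the usual encoding of a curve [CZ, Theorem 1]. The matching $\alpha$ gives the edges, $\sigma$ the rotation at each crossing, and $\tau$ the passage straight through it. The face type is the cycle type of
$$\varphi=\alpha\sigma,\qquad \operatorname{sgn}\varphi=(-1)^n.$$

A configuration with a root dart determines an oriented chord diagram, by following the curve from the root. Each diagram arises $8^nn!$ times, once for each labelling of its darts compatible with the vertices and $\tau$. We may therefore use a uniform configuration. Then $\sigma$ and $\alpha$ are independent. By relabelling, the law of the face type given $\sigma$ does not depend on $\sigma$.

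There are $(N-2)!!$ choices of $\alpha$. Let $A$ be a partial matching with $q<N/2$ edges. Contracting the paths of $A\cup\tau$ gives
$$\mathbb P(A\subset\alpha)=\begin{cases}\prod_{i=1}^q(N-2i)^{-1}&\text{if }A\cup\tau\text{ has no cycle},\\0&\text{otherwise.}\end{cases}\tag{1}$$
Here two parallel edges count as a cycle.

Norms and inner products on a symmetric group refer to the uniform probability measure. We write $V_\lambda,\chi^\lambda,d_\lambda$ for the irreducible modules, characters and dimensions, and $\lambda'$ for the conjugate partition. Standard facts about them can be found in [Ma]. Define the class function
$$p(\nu)=z_\nu\,\mathbb P(\text{face type}=\nu).$$
Then $\mathbb Ef(\varphi)=\langle p,f\rangle$ for class functions $f$, and
$$p=\sum_\lambda a_\lambda\chi^\lambda,\qquad a_\lambda=\mathbb E\chi^\lambda(\varphi),\qquad a_{\lambda'}=(-1)^na_\lambda .$$
Since $z_\nu\le N^{\ell}$, every class function $h$ satisfies
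$$|h(\nu)|\le N^{\ell}\|h\|_1\le N^\ell\|h\|_2.\tag{2}$$

**Lemma 5.** $\|p\|_2\le N^2$.

*Proof.* Define $\tilde p$ in the same way as $p$, but with $\alpha$ uniform among all perfect matchings. Since $(N-2)!!/(N-1)!!\ge1/N$, we have $0\le p\le N\tilde p$. By Schur's lemma, the coefficients of $\tilde p$ are $\chi^\lambda(4^n)\chi^\lambda(2^{2n})/d_\lambda$.

We use two published bounds. For fixed $t\ge2$ dividing $N$, we have $|\chi^\lambda(t^{N/t})|=O(N^{1/2-1/(2t)}d_\lambda^{1/t})$ uniformly in $\lambda$ [FL]. For fixed $s>0$, we have $\sum_\lambda d_\lambda^{-s}=O(1)$ [LS]. Together they give $\|\tilde p\|_2^2=O(N^{5/4}\sum_\lambda d_\lambda^{-1/2})=O(N^{5/4})$. ∎

## 3. Partitions with a long first row

**Proposition 6.** *There is an absolute constant $C_0$ such that, for $1\le k\le N/4$,*
$$\sum_{\lambda_1=N-k}a_\lambda^2\le(C_0k/N)^{k/2}.\tag{3}$$
*Moreover, every $\pi\in S_N$ with $\ell$ cycles satisfies*
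$$\sum_{\lambda_1=N-k}\chi^\lambda(\pi)^2\le(32\ell)^{2k}.\tag{4}$$

*Proof.* **Step 1: a formula for the characters.** Let $x=(x_i^e)_{i\in[k],\,e\in\{0,1\}}$ be a uniformly random family of $2k$ distinct darts. For $\pi\in S_N$ and $\rho\in S_k$, put
$$b_\pi(\rho)=\mathbb E_x\sum_{e,f\in\{0,1\}^k}(-1)^{|e|+|f|}\,\mathbf 1\{\pi u_i=w_{\rho(i)}\text{ for all }i\},\tag{5}$$
where $u_i=x_i^{e_i}$ and $w_i=x_i^{f_i}$.

Let $\mathcal M_k$ be the space with orthonormal basis the $k$-tuples of distinct darts. By Pieri's rule it is the multiplicity-free $S_N\times S_k$-module $\bigoplus V_\lambda\otimes V_\mu$, where $\mu\vdash k$ and $\lambda/\mu$ is a horizontal strip of size $N-k$. In each summand $\lambda_1\ge N-k$, with equality exactly when $\lambda=(N-k,\mu)$.

The vector $v_x=\bigotimes_i([x_i^0]-[x_i^1])\in\mathcal M_k$ is negated by $k$ disjoint transpositions. By Young's rule, $V_\lambda$ contains such a nonzero vector only if $\lambda'$ dominates $(2^k,1^{N-2k})$, which forces $\lambda_1\le N-k$. The operator $\Pi=\mathbb E_x\,v_xv_x^{\mathsf T}$ commutes with $S_N\times S_k$. It therefore acts by a scalar $q_\mu$ on $V_{(N-k,\mu)}\otimes V_\mu$, and by zero on the other summands.

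Expression (5) is the trace of $\Pi$ composed with the actions of $\pi$ and $\rho$. Hence
$$b_\pi(\rho)=\sum_{\mu\vdash k}q_\mu\,\chi^{(N-k,\mu)}(\pi)\,\chi^\mu(\rho).$$
Since $b_{\rm id}(\rho)=2^k\mathbf 1\{\rho={\rm id}\}$, we get $q_\mu d_{(N-k,\mu)}=2^kd_\mu/k!$. Counting standard tableaux gives $d_{(N-k,\mu)}\le\binom Nkd_\mu$, so $q_\mu\ge N^{-k}$. By orthogonality on $S_k$, every random or deterministic $\pi$ satisfies
$$\sum_{\lambda_1=N-k}\big(\mathbb E\chi^\lambda(\pi)\big)^2\le N^{2k}\,\|\mathbb Eb_\pi\|_2^2.\tag{6}$$

For fixed $e,f,\rho$, the conditions in (5) form $k$ arrows on $2k$ symbols, with all in- and out-degrees at most one. Their components are $k$ paths, possibly trivial, and some cycles of total length at most $k$. If $\pi$ has $\ell$ cycles, a path can be placed in at most $N$ ways, and a cycle of length $s$ in at most $s\ell\le(2\ell)^s$ ways. Thus
$$|b_\pi(\rho)|\le4^kN^k(2\ell)^k/(N)_{2k}\le(32\ell/N)^k,$$
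and (4) follows.

**Step 2: cancellation.** Fix $\sigma$ and put $b=\mathbb Eb_\varphi$. Call $x$ *crowded* if, for every $i$, at least one of $x_i^0,x_i^1$ shares its vertex with another member of $x$.

Suppose that both $x_i^0$ and $x_i^1$ are alone in their vertices. Consider the involution that exchanges $\sigma x_i^0$ with $\sigma x_i^1$ and $\tau\sigma x_i^0$ with $\tau\sigma x_i^1$. It commutes with $\tau$, so conjugation by it preserves the law of $\alpha$. It fixes every member of $x$ and every $\sigma x_j^e$ with $j\ne i$. So changing $e_i$ preserves the probability of the event in (5) and reverses its sign. Therefore only crowded $x$ contribute to $b$.

Fix a crowded $x$, and fix $e,f$. The event in (5) requires $\alpha$ to contain the edges $\{\sigma u_i,w_{\rho(i)}\}$. Define a partial injection $\beta$ of $[k]$ by setting $\beta(i)=j$ if $\sigma u_i=w_j$. The edges with indices $i\ne j$ coincide exactly when $\rho(i)=\beta(j)$ and $\rho(j)=\beta(i)$.

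For a partial matching $S$ of $\operatorname{dom}\beta$, let $\Gamma_S$ consist of the arrows $i\to\beta(j)$ and $j\to\beta(i)$ for $\{i,j\}\in S$. By (1), the probability of the event is at most
$$(2/N)^k\sum_SN^{|S|}\,\mathbf 1\{\Gamma_S\subset\rho\}.\tag{7}$$

As $b$ is a class function, in the resulting bound for $|b|$ we may replace each indicator by its average $h_S(\rho)$ over the conjugates of $\rho$. Let $|S|=D$, and let $\Gamma_S$ consist of $s$ nontrivial paths and $c(S)$ cycles. Then
$$\|h_S\|_1=\frac1{(k)_{2D}},\qquad \|h_S\|_\infty\le \frac{k^{s+c(S)}}{(k)_{2D+s}}.$$
Using $(k)_m\ge3^{-k}k^m$ for $m\le k$, we obtain
$$\|h_S\|_2\le3^k\,k^{c(S)/2-2D}.\tag{8}$$

**Step 3: summing over $S$.** Let $t(x)$ be the number of $i$ for which $x_i^0$ and $x_i^1$ share a vertex. We claim that
$$\sum_{|S|=D}k^{c(S)/2}\le2^k(5k)^Dk^{t(x)/2}.\tag{9}$$

Choose the support of $S$, in at most $2^k$ ways. Then build $S$ by repeatedly pairing the least unmatched element $i$ of the support with another unmatched element $j$.

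At any stage, for unmatched $i$, let $\theta(i)$ be the last point of the path of current arrows that starts at $\beta(i)$. The map $\theta$ is injective. Call an unmatched $i$ a *plug* if $\theta(i)=i$. Let $\Phi$ be the number of cycles plus the number of plugs. Initially $\Phi\le t(x)$, and finally $\Phi=c(S)$.

Pairing $i$ with $j$ adds two arrows, so it increases $\Phi$ by at most two. If $i$ or $j$ is a plug, that plug disappears and both new arrows lie in one component, so $\Phi$ does not increase. Otherwise a cycle or a plug can be created only if
$$\theta(i)=j,\quad\theta(j)=i,\quad\theta^2(i)=j,\quad\text{or}\quad\theta^2(j)=i.$$
These conditions allow at most four values of $j$. At each stage, the sum over $j$ of $k^{(\text{increase of }\Phi)/2}$ is therefore at most $k+4k$. This proves (9).

**Step 4: averaging over $x$.** Let $s_h$ be the number of vertices containing exactly $h$ members of $x$, and put $\kappa(x)=s_2+2s_3+3s_4$. We have $2D\le|\operatorname{dom}\beta|\le s_2+2s_3+4s_4$. For crowded $x$ this gives
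$$\kappa(x)-D\ge \tfrac12s_2+s_3+s_4\ge\tfrac14(2s_2+3s_3+4s_4)\ge k/4.$$
Combining this with (7)–(9) and the triangle inequality, we get, for an absolute constant $C$,
$$\|b\|_2\le (C/N)^k(k/N)^{k/4}\;\mathbb E_x\big[(N/k)^{\kappa(x)}k^{t(x)}\big].$$

Place the $2k$ members of $x$ one at a time. Each lands in an occupied vertex, increasing $\kappa$ by one, with conditional probability at most $12k/N$. It lands in the vertex of its already placed partner with conditional probability at most $6/N$. So the last expectation is at most $(1+12+6)^{2k}$. Now (6) gives (3). ∎

## 4. Smoothing by reversing chords

Let $a,b,c,d$ be independent uniform darts, and define
$$Tf(\pi)=\mathbb Ef\big(\pi\,(a\,c)(b\,d)\big),$$
where $(a\,a)$ is the identity. The operator $T$ is self-adjoint on class functions.

**Proposition 7.** *For all large $N$ and all $1\le j\le N^{1/100}$,*
$$\|(I-T)^jp\|_1\le N^{-j/250}.$$

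In this section all implied constants are absolute, and
$$L=\lfloor N^{19/20}\rfloor,\qquad M=40L,\qquad\eta=N^{-1/25}.$$
Thus $jM=O(\eta N)$.

### 4.1. Definitions

Choose $j$ *groups* $(a_i,b_i,c_i,d_i)$ of independent uniform darts, independently of the configuration. Put $\delta_i=(a_i\,c_i)(b_i\,d_i)$. For a class function $f$ with $|f|\le1$,
$$\langle(I-T)^jp,f\rangle=\mathbb E\Delta,\qquad\Delta=\sum_{J\subset[j]}(-1)^{|J|}f\Big(\varphi\prod_{i\in J}\delta_i\Big),\tag{10}$$
where products are taken in increasing order.

The *walk* from a dart $x$ is $x(t)=\varphi^t(x)$, $0\le t\le M$. Let $U_i$ be the set of darts on the four walks of group $i$, and let $U_{<i}=\bigcup_{h<i}U_h$.

Group $i$ is *simple* if its $4(M+1)$ darts are distinct and avoid $U_{<i}$. It is *isolated* if it is simple and $U_i$ also avoids every later $U_h$. When discussing one group, we drop the index from $a_i,b_i,c_i,d_i$.

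A quadruple of positive times $(t_a,t_b,t_c,t_d)$ is a *meeting* of group $i$ if:

- **(M1)** $a(t_a),b(t_b),c(t_c),d(t_d)$ are the four darts of one vertex, and $c(t_c)=\tau a(t_a)$;
- **(M2)** neither $\sigma^{-1}b(t_b-1)$ nor $\sigma^{-1}d(t_d-1)$ belongs to $U_{<i}\cup U_i$.

A *schedule* consists of twelve times $t_{x,r}$, for $x\in\{a,b,c,d\}$ and $r\in\{1,2,3\}$. With $t_{x,0}=0$, we require all increments $t_{x,r}-t_{x,r-1}$ to lie in $\{10,20,\dots,10L\}$, and
$$\begin{aligned}t_{a,1}-t_{a,2}+t_{a,3}&=t_{c,1}-t_{c,2}+t_{c,3},\\ t_{b,1}-t_{b,2}+t_{b,3}&=t_{d,1}-t_{d,2}+t_{d,3}.\end{aligned}\tag{11}$$
These equations involve only the first and third increments. The set $\mathcal S$ of schedules has size $\Theta(L^{10})$.

Group $i$ *realizes* a schedule if it is simple and the three quadruples $(t_{x,r})_x$ are meetings. Let $Y_i$ be the number of schedules it realizes, and put
$$Y_i^*=Y_i\,\mathbf 1\{\text{group $i$ is isolated}\},\qquad\Lambda=8|\mathcal S|N^{-9}=\Theta(N^{1/2}).$$

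### 4.2. An exact cancellation

**Lemma 8.** *For every nonempty $J\subset[j]$, we have $\mathbb E\big[\Delta\prod_{i\in J}Y_i^*\big]=0$.*

*Proof.* Fix the $4j$ starting darts and an index $i\in J$. Consider the pairs consisting of a configuration in which group $i$ is isolated and a schedule that this group realizes. We construct an involution on these pairs that negates $\Delta$ and preserves $Y_h^*$ for all $h\ne i$.

Replace $\sigma$ by its inverse at the three meeting vertices $v_1,v_2,v_3$. This reverses three chords. The new face permutation is $\varphi'=\varphi\tau_{v_1}\tau_{v_2}\tau_{v_3}$, where $\tau_v$ acts as $\tau$ on $v$ and trivially elsewhere. The new walk from $a$ is the concatenation
$$a[0,t_{a,1}],\quad c(t_{c,1},t_{c,2}],\quad a(t_{a,2},t_{a,3}],\quad c(t_{c,3},M]$$
of parts of the old walks. By (11), this concatenation has exactly $M$ steps. The same description holds with $a$ and $c$ exchanged, and for $b$ and $d$.

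Thus $U_i$ is unchanged, and so are all walks of the other groups. Every dart of $v_1,v_2,v_3$ lies in $U_i$, so $\sigma$ is unchanged at the vertices visited by other groups. It follows that $Y_h^*$ is unchanged for $h\ne i$, and that group $i$ remains isolated.

The new walks satisfy (M1) at the same three vertices. The new schedule is obtained by exchanging the second increments of $a$ and $c$, and those of $b$ and $d$. Condition (M2) concerns the same six predecessor darts as before. These lie outside $v_1,v_2,v_3$, so (M2) is preserved. We have therefore defined an involution.

Both $\varphi'$ and $\varphi\delta_i$ divide $U_i$ into four paths of $M$ steps, leading from $a,b,c,d$ to $c(M),d(M),a(M),b(M)$ respectively. The two permutations agree at these four terminal darts and outside $U_i$. Hence they are conjugate by a permutation supported on the interiors of the paths.

This conjugating permutation commutes with every $\delta_h$. Since group $i$ is isolated, $\delta_i$ also commutes with every $\delta_h$. So replacing $\varphi$ by $\varphi'$ has the same effect on $\Delta$ as replacing it by $\varphi\delta_i$, and this changes the sign of $\Delta$. ∎

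### 4.3. Exposing the walks

Condition on $\sigma$ and expose edges of $\alpha$ as the walks use them. The step from $x$ to $y=\varphi x$ uses the edge $\{\sigma x,y\}$. The only other step that uses this edge starts at $\sigma^{-1}y$.

A step is *fresh* if its edge has not yet been exposed. By (1), as long as $O(\eta N)$ edges have been exposed, a fresh step lands on any given dart with conditional probability at most
$$(1+O(\eta))/N.\tag{12}$$

Call a vertex *short* if it contains both $x$ and $\varphi^m x$ for some dart $x$ and some $1\le m\le M$.

**Lemma 9.** *Condition on $\sigma$ and on an event $A\subset\alpha$ of positive probability, where $|A|\le4jM$. Then the expected number of short vertices is $O(\eta N)$.*

*Proof.* For $0\le m\le M$, let $\psi_m$ be the maximum of
$$\mathbb P(\varphi^sx=\sigma x\text{ for some }1\le s\le m\mid A'\subset\alpha)$$
over all feasible $A'$ with $|A'|\le5jM-m$, and all $x$ such that $\sigma x$ is not covered by $A'$. Thus $\psi_0=0$.

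Take such $A'$ and $x$, with $m\ge1$, and let $y=\varphi x$. By (12), outside an event of probability $O(\eta)$, the vertex $v$ of $y$ contains neither $x$ nor a dart covered by $A'$, and no later fresh step lands in $v$. Assume this, and suppose that the walk reaches $\sigma x$.

The walk must then visit $\sigma^3y$, which is the predecessor of $\sigma x$. For $e=3,2,1$ in turn, the first arrival at $\sigma^ey$ is not fresh, so it is preceded by a step from $\sigma^{e-1}y$. In particular, the walk travels from $y$ to $\sigma y$, and then from $\sigma y$ to $\sigma^2y$. At the start of each of these two journeys its target is not covered by an exposed edge. Conditioning at these two moments gives
$$\psi_m\le C\eta+\max_{m'<m}\psi_{m'}^2$$
for an absolute constant $C$. By induction, $\psi_m\le2C\eta$ for large $N$.

All but $O(\eta N)$ darts $x$ lie in a vertex with no dart covered by $A$. For such $x$, the first return of the walk to that vertex either is fresh or arrives at $\sigma x$. So a return within $M$ steps has probability at most $O(M/N)+\psi_M=O(\eta)$. ∎

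Let $\mathcal F_i$ be generated by $\sigma$ and the walks of the first $i$ groups. Given $\mathcal F_i$, the matching $\alpha$ is uniform subject to containing the exposed edges.

**Lemma 10.** *Uniformly in $i\le j$ and in the conditioning,*
$$\mathbb P(\text{group $i$ is not simple}\mid\mathcal F_{i-1})=O(\eta),\qquad\mathbb E\big[(1-Y_i/\Lambda)^2\mid\mathcal F_{i-1}\big]=O(\eta).$$

*Proof.* All probabilities in this proof are conditional on $\mathcal F_{i-1}$.

**Independent walks.** Take at most sixteen walks of prescribed lengths at most $M$, with independent uniform starting darts. With probability $1-O(\eta)$ they have the following property.

> $(*)$ The walks are self-avoiding, mutually disjoint, and disjoint from $U_{<i}$. The vertex of each endpoint contains no other dart of these walks or of $U_{<i}$.

Indeed, given the configuration, the walks are independent, and the dart at each fixed position is uniform. Two walks intersect only if one contains the starting dart of the other. So all failures involving two different walks, including those of earlier groups, have total probability $O(jM/N)$. A failure involving only one walk forces one of its endpoints to lie in a short vertex, and Lemma 9 applies. This proves $(*)$, and with it the first assertion.

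**Upper bound for meetings.** Fix $r\le6$ quadruples of times in $\{10,20,\dots,30L\}$, such that the $r$ times on each walk are distinct. We claim that
$$\mathbb P(\text{the group is simple and all $r$ quadruples are meetings})\le(1+O(\eta))(2/N^3)^r.\tag{13}$$

Expose the walks in the order $a,c,b,d$. On the event in (13), each quadruple forces three steps to be fresh and to land in sets that are already known.

- The step to $c(t_c)$ lands at $\tau a(t_a)$. It is fresh by simplicity, because $\sigma^{-1}c(t_c)$ belongs to walk $b$ or $d$.
- The step to $b(t_b-1)$ lands at $\sigma^{-1}a(t_a+1)$ or $\sigma^{-1}c(t_c+1)$. These are the predecessors of $\sigma a(t_a)$ and $\sigma c(t_c)$. The step is fresh by simplicity and (M2).
- The step to $d(t_d-1)$ lands at the other of these two darts. It is fresh for the same reason.

These $3r$ steps have distinct prescribed positions, so (12) gives (13).

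**Lower bound for a schedule.** We claim that each schedule is realized with probability at least
$$(1-O(\eta))\,8N^{-9}.\tag{14}$$

For each $x\in\{a,b,c,d\}$, consider the four time intervals
$$[0,t_{x,1}-2],\quad[t_{x,1}+2,t_{x,2}-2],\quad[t_{x,2}+2,t_{x,3}-2],\quad[t_{x,3}+2,M].$$
We run separate walks, called *pieces*, on these sixteen intervals, and then require edges that join them up. The four initial pieces start at $a,b,c,d$. Choose the following auxiliary data independently and uniformly:

- starting darts for the other twelve pieces;
- for $r=1,2,3$, a dart $y_{a,r}$ and a sign, which determine $y_{c,r}=\tau y_{a,r}$, $y_{b,r}=\sigma^{\pm1}y_{a,r}$ and $y_{d,r}=\tau y_{b,r}$;
- for each of these twelve darts $y=y_{x,r}$, a dart $\bar y$.

There are $8N^{27}$ possible choices. With probability $1-O(\eta)$, the pieces satisfy $(*)$, and the fifteen darts $y_{a,r}$ and $\bar y$ lie in distinct vertices that avoid the pieces and $U_{<i}$. Expose the pieces and assume that this holds.

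For $y=y_{x,r}$, let $e$ be the last dart of the piece before time $t_{x,r}$, and let $o$ be the first dart of the piece after it. Require the three edges
$$\{y,\bar y\},\qquad\{\sigma e,\sigma^{-1}\bar y\},\qquad\{\sigma(\overline{\sigma y}),o\}.$$
In total these are $36$ disjoint edges on uncovered darts. Together with $\tau$, they form paths that end at darts of the forms $\tau\bar y$, $\tau\sigma e$ and $\tau o$. All these darts remain uncovered, so no cycle is created. By (1), the $36$ edges are all present with conditional probability at least $N^{-36}$.

If they are present, then $\varphi$ maps
$$e\mapsto\sigma^{-1}\bar y\mapsto y\mapsto\overline{\sigma y}\mapsto o.$$
So the pieces join into the four walks of a simple group, and (M1) holds at the scheduled times. Condition (M2) holds because the darts $\tau\bar y$ are not visited.

The auxiliary data can be read off from the resulting walks. Hence, for a given configuration and group, at most one choice of the data succeeds. The schedule is therefore realized with probability at least $8N^{27}(1-O(\eta))N^{-36}$. This is (14).

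**Second moment.** By (14), $\mathbb EY_i\ge(1-O(\eta))\Lambda$. In a simple group, two meetings that share a time on one walk are at the same vertex, and hence coincide. So if two realized schedules have exactly $h$ quadruples in common, then (13) applies with $r=6-h$.

Given the first schedule, the number of possible second schedules is at most $|\mathcal S|$, $O(L^6)$, $O(L^2)$ and $1$, for $h=0,1,2,3$ respectively. For $h=1,2$ this uses the fact that (11) determines two times of an unshared quadruple from all the other times. Thus
$$\mathbb EY_i^2\le(1+O(\eta))\Lambda^2+O(\Lambda)\,(L^6N^{-6}+L^2N^{-3}+1)=(1+O(\eta))\Lambda^2.$$
The second assertion follows. ∎

### 4.4. Proof of Proposition 7

By Lemma 8 and the bound $|\Delta|\le2^j$,
$$|\mathbb E\Delta|=\Big|\mathbb E\Big[\Delta\prod_{i=1}^j(1-Y_i^*/\Lambda)\Big]\Big|\le2^j\,\mathbb E\prod_{i=1}^j|1-Y_i^*/\Lambda|.$$
Put $X_i=|1-Y_i/\Lambda|$, and let $B_i$ be the indicator that group $i$ is not simple. Both are $\mathcal F_i$-measurable. The $i$th factor above equals $X_i$ unless group $i$ is simple but not isolated, in which case it equals $1$.

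The walks of simple groups are pairwise disjoint. Any other walk meets at most two of them. Indeed, it may start inside one, and once it enters another at its starting dart, it stays there until time $M$. Also, a group that meets an earlier group is not simple. So at most $8\sum_iB_i$ groups are simple but not isolated. With $\zeta=\eta^{1/9}$, we obtain
$$\prod_i|1-Y_i^*/\Lambda|\le\prod_i(X_i+\zeta)\,\zeta^{-8B_i}.$$

Since $X_i=1$ when $B_i=1$, Lemma 10 gives
$$\mathbb E\big[(X_i+\zeta)\zeta^{-8B_i}\mid\mathcal F_{i-1}\big]\le O(\eta^{1/2})+\zeta+O(\eta\zeta^{-8})=O(N^{-1/225}).$$
Successive conditioning gives $|\mathbb E\Delta|\le(CN^{-1/225})^j\le N^{-j/250}$. Now take $f$ in (10) to be the sign of $(I-T)^jp$. ∎

## 5. Proof of Theorem 2

Put $p_k=\sum_{\lambda_1=N-k}a_\lambda\chi^\lambda$, so that $p_0=1$. Fix $0<\varepsilon<1/4$ with $C_0\varepsilon\le1/16$. By (3), $\|p_k\|_2\le2^{-k}$ for $k\le\varepsilon N$. Write
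$$p=p_{\rm low}+p_{\rm high},\qquad p_{\rm low}=\big(1+(-1)^n\operatorname{sgn}\big)\sum_{0\le k\le\varepsilon N}p_k .$$
Then $p_{\rm high}$ is the sum of the terms $a_\lambda\chi^\lambda$ with $\lambda_1,\lambda_1'<(1-\varepsilon)N$.

### 5.1. The high part is negligible

**Lemma 11.** $\|p_{\rm high}\|_1\le\exp(-N^{1/1500})$.

*Proof.* By Frobenius's formula for the character of a transposition (see [DS]), $T\chi^\lambda=\vartheta_\lambda\chi^\lambda$, where
$$\vartheta_\lambda=\bigg(\frac{N+\sum_i\lambda_i^2-\sum_i(\lambda_i')^2}{N^2}\bigg)^2\in[0,1].$$
Use $\lambda_1^2\le\sum_i\lambda_i^2\le\lambda_1N$, and the same bounds for $\lambda'$. For the partitions in $p_{\rm high}$, they give $\vartheta_\lambda\le1-\varepsilon$. If $\lambda_1$ or $\lambda_1'$ equals $N-k$, they give $1-\vartheta_\lambda\le6(k+1)/N$.

Let $K=\lfloor N^{1/1000}\rfloor$ and $P=(I-T^K)^K$. As a polynomial in $I-T$, the operator $P$ has terms only in degrees $K\le j\le K^2$. The coefficient in degree $j$ has absolute value at most $\binom{K^2}j\le N^{j/500}$. By Proposition 7,
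$$\|Pp\|_1\le\sum_{j\ge K}N^{-j/500}\le e^{-K}.$$
Splitting the next sum at $k=\sqrt N$, we get
$$\|Pp_{\rm low}\|_2\le2\sum_{k\ge0}2^{-k}\min\{1,6K(k+1)/N\}^K\le e^{-K}.$$
Finally, Lemma 5 gives
$$\|(I-P)p_{\rm high}\|_2\le K(1-\varepsilon)^KN^2.$$
The lemma follows from the identity $p_{\rm high}=Pp-Pp_{\rm low}+(I-P)p_{\rm high}$. ∎

### 5.2. Moments of the small faces

Fix $\rho\in S_k$ with $k_i$ cycles of length $i$, and put $w_\rho=\prod_ii^{k_i}(m_i)_{k_i}$. The value $w_\rho(\pi)$ counts the injections $x$ from $[k]$ to the darts with $\pi x_i=x_{\rho(i)}$ for all $i$.

**Lemma 12.** *For large $N$, the expectation $\mathbb Ew_\rho(\varphi)$ is a rational function of $N$ over $\mathbb Q$. It equals $1+e(\rho)/N+O(N^{-2})$, where*
$$e(\rho)=3k_1+4k_2+3k_3+2k_4-k_1^2-2k_1k_2-2k_2^2.$$

*Proof.* Fix $\sigma$. An injection $x$ is counted when $\alpha$ contains all the edges $\{\sigma x_i,x_{\rho(i)}\}$. Classify injections by their *shape*, the set of relations $x_j=\sigma^sx_i$ that they satisfy.

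Suppose that a shape occupies $V$ vertices and requires $E=k-D$ distinct edges, $D$ of them twice. By (1), its contribution is either zero for all large $N$, or
$$\frac{N(N-4)\cdots(N-4V+4)}{(N-2)(N-4)\cdots(N-2E)}\sim N^{V-E}.$$
This proves rationality.

In a contributing shape there are exactly $2D$ relations $\sigma x_i=x_j$. If $s_4$ vertices contain four of the $x_i$, then $4s_4\le2D\le k-V+s_4$, and so $E-V\ge D-s_4$. If $s_4\ge1$, then $D>2s_4$, since otherwise the full vertices are matched among themselves and create a cycle with $\tau$. In that case $E-V\ge2$. If $s_4=0$, then $k-V\ge2D$. So only three cases have $E-V\le1$.

*Case 1: $V=k$, $D=0$.* There is one shape. It contributes $1+(3k-k^2)/N+O(N^{-2})$.

*Case 2: $V=k-1$, $D=0$.* Here $x_j=\tau x_i$ for one unordered pair $\{i,j\}$. A cycle with $\tau$ occurs exactly when $\rho$ preserves $\{i,j\}$. The number of contributing shapes is
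$$\tbinom k2-\tbinom{k_1}2-k_2.$$

*Case 3: $V=k-2$, $D=1$.* The shape is generated by $\sigma x_i=x_{\rho(j)}$ and $\sigma x_j=x_{\rho(i)}$ for one unordered pair $\{i,j\}$. These relations are impossible exactly when $i,j$ are consecutive in a cycle of $\rho$ or are both fixed. This excludes $k-k_1-k_2$ pairs and $\binom{k_1}2$ pairs respectively.

For each remaining pair, exactly two $\tau$-edges have both ends covered by required edges. If neither index is fixed, they are $\{x_i,\sigma x_{\rho(j)}\}$ and $\{x_j,\sigma x_{\rho(i)}\}$. If $i$ is fixed, they are $\{x_j,x_{\rho(j)}\}$ and $\{x_i,\sigma x_{\rho(j)}\}$, and the doubled edge joins them. So a cycle occurs exactly in the following disjoint situations:

- $i,j$ are at distance two in a cycle of length at least four, which gives $k-k_1-2k_2-3k_3-2k_4$ pairs;
- $i,j$ lie in two different 2-cycles, which gives $4\binom{k_2}2$ pairs;
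- one of them is fixed and the other lies in a 2-cycle, which gives $2k_1k_2$ pairs.

The number of contributing shapes in Case 3 is $\binom k2$ minus these five counts. Adding the three cases gives $e(\rho)$. ∎

### 5.3. The expansion

For $\mu\vdash k$ and $N\ge2k$, the character $\chi^{(N-k,\mu)}$ is given by a polynomial $X_\mu\in\mathbb Q[m_1,\dots,m_k]$ that does not depend on $N$ [Ma, I.7, Example 14]. The $w_\rho$ span all polynomials in the $m_i$. So $a_{(N-k,\mu)}$ is a rational function of $N$, by Lemma 12. By (3), its expansion at infinity has the form $\sum_{r\ge k/4}a_{\mu,r}N^{-r}$. Define
$$Q_0=1,\qquad Q_r=\sum_{1\le|\mu|\le4r}a_{\mu,r}X_\mu\quad(r\ge1).$$
Put $h_R=\sum_{k\le\varepsilon N}p_k-\sum_{r<R}Q_rN^{-r}$. Then
$$p=\big(1+(-1)^n\operatorname{sgn}\big)\Big(\sum_{r<R}Q_rN^{-r}+h_R\Big)+p_{\rm high}.\tag{15}$$

We claim that
$$\|h_R\|_2=O(N^{-R}),\qquad h_R(\nu)=O(\ell^{4R}N^{-R})\quad\text{for }\ell\le N^{1/2000}.\tag{16}$$
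We split the terms of $h_R$ according to $k$.

- The terms with $k\le4R$ involve boundedly many characters, with coefficients $O(N^{-R})$. By (4), these characters are $O(\ell^{4R})$ at $\nu$.
- For $4R<k\le\sqrt N$, Proposition 6 and Cauchy–Schwarz give $|p_k(\nu)|\le(Ck\ell^4/N)^{k/4}$. The base is at most $1/2$, so this is at most $(Ck\ell^4/N)^R2^{R-k/4}$. The sum over $k$ is $O(\ell^{4R}N^{-R})$. The same calculation with $\ell=1$ bounds the sum of the norms $\|p_k\|_2$.
- The terms with $k>\sqrt N$ have total norm $O(2^{-\sqrt N})$. By (2), they are also negligible at $\nu$.

This proves (16). For admissible $\nu$ we have $E_R(\nu)=h_R(\nu)+\frac12p_{\rm high}(\nu)$. Parts (a) and (b) now follow from (16), Lemma 11 and (2).

It remains to identify $Q_1$. Let $Z_i$ be independent Poisson variables with means $1/i$. For large $N$, any fixed polynomial in the $m_i$ has the same mean on $S_N$ as it has at $Z=(Z_i)$ [ABT]. Also $w_\rho$ is a trace on $\mathcal M_k$, so it is a combination of the characters with $\lambda_1\ge N-k$. Comparing the coefficients of $1/N$ in $\mathbb Ew_\rho(\varphi)=\langle p,w_\rho\rangle$ gives
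$$e(\rho)=\mathbb E[Q_1(Z)w_\rho(Z)]=\mathbb EQ_1(Z_1+k_1,\dots,Z_4+k_4).$$
The map $Q\mapsto\mathbb EQ(Z+\cdot)$ is injective on polynomials, because it preserves the top-degree part. Substitution shows that it sends the polynomial displayed in Theorem 2 to $e(\rho)$. So that polynomial is $Q_1$. ∎

## 6. The genus

Let $\operatorname{cyc}$ denote the number of cycles, and put $G_N(z)=z(z+1)\cdots(z+N-1)/N!$. The hook-content formula says that
$$\langle z^{\operatorname{cyc}},\chi^\lambda\rangle=\frac{d_\lambda}{N!}\prod_{(i,j)\in\lambda}(z+j-i).$$
For $\lambda=(N-k,\mu)$, the right side equals
$$G_N(z)\,\frac{d_\lambda}{(z+N-1)_k}\prod_{(i,j)\in\mu}(z-1+j-i),$$
and $d_\lambda$ is a polynomial in $N$ of degree $k$. Therefore
$$\langle z^{\operatorname{cyc}},Q_r\rangle=G_N(z)\,q_{r,N}(z),\tag{17}$$
where $q_{r,N}(z)$ is a rational function of $z$ and $N$ over $\mathbb Q$. As $N\to\infty$, it converges locally uniformly to a polynomial $q_r(z)$. We have $q_{0,N}=1$, and $q_{r,N}(1)=0$ for $r\ge1$. Since $N$ is even, $\operatorname{sgn}=(-1)^{\operatorname{cyc}}$.

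**Proof of Theorem 1.** Differentiate (17) at $z=\pm1$. We have $G_N(1)=1$, $G_N'(1)=H_N$, $G_N(-1)=0$ and $G_N'(-1)=-1/(N(N-1))$. Hence
$$\langle\operatorname{cyc},Q_0\rangle=H_N,\qquad\langle\operatorname{cyc},Q_r\rangle=q_{r,N}'(1)\ \ (r\ge1),\qquad\langle\operatorname{sgn}\cdot\operatorname{cyc},Q_r\rangle=\frac{q_{r,N}(-1)}{N(N-1)}.$$

Pair (15), with $R+1$ in place of $R$, with the function $\operatorname{cyc}\le N$. By (16) and Lemma 11, the remainders contribute $O(N^{-R})$. The quantities $q_{r,N}'(1)$ and $q_{r,N}(-1)$ are bounded rational functions of $N$, so they have expansions in powers of $1/N$. This gives the stated expansion of $\mathbb EF$, with $c_1'=0$ and $c_1=q_1'(1)$.

For $z>0$, the number $q_{1,N}(z)$ is the mean of $Q_1$ under the Ewens measure with parameter $z$. Under this measure the $m_i$ converge, with all joint moments, to independent Poisson variables with means $z/i$ [ABT]. So
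$$q_1(z)=-7+\tfrac{19}2z-\tfrac52z^2,\qquad c_1=q_1'(1)=\tfrac92.$$
Finally, substitute $H_N=\ln(4n)+\gamma+\frac1{8n}+O(n^{-2})$ into $g_n=\frac12(n+2-\mathbb EF)$. ∎

As a numerical check, the table in [CZ] of oriented curves with $n=9$ has mean number of faces $4.298$, while $H_{36}+\frac{9}{2\cdot36}\approx4.300$.

**Proof of Corollary 3.** The local estimate follows by summing Theorem 2(b), with $R=1$, over the partitions with $\ell$ parts.

Now let $z$ be complex with $|z-1|\le1/4$. Then $\|z^{\operatorname{cyc}}\|_4=O(N)$. By Hölder's inequality,
$$|\langle z^{\operatorname{cyc}},p_{\rm high}\rangle|\le\|p_{\rm high}\|_1^{1/2}\,\|p_{\rm high}\|_2^{1/2}\,\|z^{\operatorname{cyc}}\|_4,$$
which is smaller than any power of $N$ by Lemmas 5 and 11. Also $|G_N(z)|\asymp N^{\operatorname{Re}z-1}$ and $G_N(-z)=O(N^{-\operatorname{Re}z-1})$. So (15)–(17), with $R=3$, give
$$\mathbb Ez^F=G_N(z)\big(1+O(1/N)\big)$$
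uniformly on this disc.

Take logarithms and apply Cauchy's estimates. Each fixed cumulant of $F$ then differs by $O(1/N)$ from that of a sum of independent Bernoulli variables with means $1,\frac12,\dots,\frac1N$. That sum has variance $\ln N+\gamma-\pi^2/6+O(1/N)$, and each of its cumulants is $O(\ln N)$. This gives the variance of $g$ and its asymptotic normality. ∎

**Proof of Corollary 4.** By [Mo, Theorem A], $\mathcal N_g^{(1)}$ is the number of isomorphism classes of configurations with $n=2g-1$ vertices and one face. Theorem 2(b), with $\nu=(N)$ and $R=2$, gives
$$\mathbb P(F=1)=\frac2N\Big(1-\frac7N+O(N^{-2})\Big).$$

Diagrams are isomorphism classes of configurations with a root dart. So a class with no nontrivial automorphism corresponds to exactly $N$ diagrams. For any other class, the underlying unoriented diagram is invariant under a nontrivial rotation or reflection $s$ of the $2n$ points.

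For a given $s$, build an invariant diagram by repeatedly matching the least unmatched point. Either its chord is fixed by $s$, and then its partner is determined, or one of at most $2n$ choices determines at least two new chords. This gives at most $2^n(2n)^{n/2}$ unoriented diagrams. Allowing for the choice of $s$ and of the orientations, there are at most $4n\cdot4^n(2n)^{n/2}$ symmetric classes. This is smaller than $(2n)!/n!\ge n^n$ by more than any power of $n$. Therefore
$$\mathcal N_g^{(1)}=\frac{(2n)!}{n!}\cdot\frac2{N^2}\Big(1-\frac7N+O(N^{-2})\Big),$$
which is the first formula. The second follows from $(2n)!/n!\sim4^nn!/\sqrt{\pi n}$ with $n=2g-1$. ∎

## References

[ABT] R. Arratia, A. D. Barbour and S. Tavaré, *Logarithmic Combinatorial Structures: A Probabilistic Approach*, European Mathematical Society, 2003.

[Bo] C. Bordenave, A new proof of Friedman's second eigenvalue theorem and its extension to random lifts, *Ann. Sci. Éc. Norm. Supér.* 53 (2020).

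[CP1] S. Chmutov and B. Pittel, The genus of a random chord diagram is asymptotically normal, *J. Combin. Theory Ser. A* 120 (2013); arXiv:1108.5214.

[CP2] S. Chmutov and B. Pittel, On a surface formed by randomly gluing together polygonal discs, *Adv. in Appl. Math.* 73 (2016); arXiv:1503.01816.

[CZ] R. Coquereaux and J.-B. Zuber, Maps, immersions and permutations, *J. Knot Theory Ramifications* 25 (2016); arXiv:1507.03163. See also OEIS A260285.

[DS] P. Diaconis and M. Shahshahani, Generating a random permutation with random transpositions, *Z. Wahrsch. Verw. Gebiete* 57 (1981).

[FL] S. Fomin and N. Lulov, On the number of rim hook tableaux, *J. Math. Sci.* 87 (1997).

[Ga] A. Gamburd, Poisson–Dirichlet distribution for random Belyi surfaces, *Ann. Probab.* 34 (2006).

[LN] N. Linial and T. Nowik, The expected genus of a random chord diagram, *Discrete Comput. Geom.* 45 (2011), 161–180; arXiv:0904.4361.

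[LS] M. W. Liebeck and A. Shalev, Fuchsian groups, coverings of Riemann surfaces, subgroup growth, random quotients and random walks, *J. Algebra* 276 (2004).

[Ma] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[Mo] S. Mondal, Asymptotic enumeration of minimally intersecting filling curve systems on closed surfaces, arXiv:2610.09102 (2026).
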